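# Calabi–Yau double covers, symmetric determinants and mirror symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct mirrors for the crepant resolutions of Calabi–Yau double covers of toric manifolds with reducible branch locus. These include the double covers of $\mathbb P^{n-1}$ branched along $2n$ hyperplanes, whose periods satisfy the hypergeometric system $E(n,2n)$. The mirror is a Calabi–Yau variety $w^2=\det F$ of the same dimension, where $F$ is a symmetric matrix of Laurent polynomials, and it carries a Brauer class. In every dimension we prove that the Hodge numbers are exchanged, and that the periods of the mirror compute the ambient quantum cohomology of the resolution, exceptional divisors and rational structure included. In particular, the double octic with Hodge numbers $(29,9)$ is mirror to a threefold with 32 nodes, and the K3 surface of six lines is mirror to a twisted K3 surface.

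## 1. Introduction

The Legendre family of elliptic curves is the first member of an infinite sequence of Calabi–Yau families. For each $n\ge2$ one takes the double cover of $\mathbb P^{n-1}$ branched along $2n$ general hyperplanes and resolves it crepantly. The periods satisfy the Aomoto–Gel'fand system $E(n,2n)$. For $n=3$ one obtains the K3 surfaces of Matsumoto, Sasaki and Yoshida [MSY], and for $n=4$ threefolds with $(h^{1,1},h^{2,1})=(29,9)$ [GSSZ].

Hosono, Lian, Takagi and Yau [HLTY] began the study of mirror symmetry for these families by constructing large complex structure limits (LCSLs) for $E(3,6)$. They also noted an obstacle. The transcendental lattice $U(2)^{\oplus2}\oplus A_1^{\oplus2}$ has no summand $U$, so the usual mirror construction for K3 surfaces [Do] does not apply.

Their work led to the proposal [HLY2, HLLY] that the singular double covers $Y,Y^\vee$ attached to dual nef partitions are mirror to each other. Harder and Lee [HL] proved that the ordinary Hodge numbers of $Y$ and $Y^\vee$ are exchanged, and mirror theorems for the untwisted orbifold Gromov–Witten invariants were proved in [Le, LLY]. These results do not involve the exceptional divisors of the resolution. For eight planes they match $(1,9)$ with $(9,1)$, which leaves out 28 of the 29 Kähler parameters.

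In this paper we find the mirror of the smooth Calabi–Yau manifold. Let $\widehat Y$ be the crepant resolution of a double cover $w^2=f_1\cdots f_m$, where the $f_i$ are general Laurent polynomials with Newton polytopes $\Delta_i$ as in Section 2. Its mirror is
$$Z:\quad w^2=\det\big(F_{ij}(t)\big)_{1\le i,j\le m},$$
where $F_{ij}=F_{ji}$ is a general Laurent polynomial whose exponents $\nu$ satisfy $\langle\Delta_k,\nu\rangle\ge-\delta_{ik}-\delta_{jk}$ for all $k$. The Clifford algebra of $F$ defines a Brauer class $\alpha$ on the function field of $Z$.

We will show that $Z$ is a Calabi–Yau variety and that the Hodge numbers of $(Z,\alpha)$ are mirror to those of $\widehat Y$ (**Theorem 7.1**). We will then identify the transcendental variation of Hodge structure of $Z$, over $\mathbb Q$, with the ambient quantum cohomology of $\widehat Y$ (**Theorem 7.2**). For $2n$ hyperplanes this covers all $1+\binom{2n}2$ divisor classes given by the hyperplane and the exceptional divisors. For six lines, the lattice $U(2)^{\oplus2}\oplus A_1^{\oplus2}$ turns out to be the algebraic Mukai lattice of the twisted K3 surface $(Z,\alpha)$ (**Theorem 7.3**).

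Our starting point is the duality of reflexive Gorenstein cones [BB1, BN]. Without a nef partition, this duality gives only a Landau–Ginzburg model of higher dimension, whose relation to quantum cohomology was established by Reichelt and Sevenheck [RS]. The idea of reading such a potential as a family of quadratic forms is due to Borisov and Li [BL]; see [BW] for Euler characteristics. Discrete torsion as the mirror of a resolution goes back to Vafa and Witten [VW]. Determinantal and Clifford double covers appear in [AM], and on the Kähler side of mirror symmetry in [KKSS, KS, LLR]. We use Givental's mirror theorem [Gi], Iritani's $\widehat\Gamma$-structure [Ir1, Ir2], and non-archimedean integration of Brauer classes as in [GWZ]. What is new is the variety $Z$ and the comparison theorems for it. Both comparisons come from integrating out the quadratic variables, over $\mathbb C$ for periods and over $\mathbb F_q((\varpi))$ for Hodge numbers.

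Section 2 realizes $\widehat Y$ as a toric complete intersection and introduces its cone. Section 3 defines $Z$ and proves that it is Calabi–Yau. Sections 4 and 5 treat periods and Hodge numbers, and Section 6 specializes to hyperplanes. Section 7 collects the main theorems and states a conjecture. Two lemmas are proved in the appendices.

## 2. Double covers and their crepant resolutions

### 2.1. Double covers of toric manifolds

Let $X$ be a smooth projective toric variety of dimension $d\ge2$, with fan $\Sigma$ in $N_{\mathbb R}$ and character lattice $M$. We write $\rho$ for the primitive ray generators and $X_\rho$ for the toric divisors.

**Definition 2.1.** A *branch datum* on $X$ is a collection of nonzero nef divisors $B_i=\sum_\rho b_{i\rho}X_\rho$ $(1\le i\le m)$, with integers $b_{i\rho}\ge0$, such that $b_\rho:=\sum_ib_{i\rho}\in\{1,2\}$ for every $\rho$.

Let $\Delta_i\subset M_{\mathbb R}$ be the polytope of $B_i$, which contains $0$, and put $\varphi_i(\nu)=-\min\langle\Delta_i,\nu\rangle$. The function $\varphi_i$ is convex, nonnegative and linear on the cones of $\Sigma$, and $\varphi_i(\rho)=b_{i\rho}$.

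Take general Laurent polynomials $f_i$ with Newton polytopes $\Delta_i$, defining divisors $S_i\in|B_i|$. Let $Y\to X$ be the normal double cover
$$w^2=f_1\cdots f_m .$$
It is branched along the normal crossing divisor $\sum_iS_i+\sum_{b_\rho=1}X_\rho\sim-2K_X$, so $K_Y=0$.

If all $b_\rho=1$, the $B_i$ form a nef partition and $Y$ is the gauge fixed double cover of [HLLY]. If $X$ is a product of projective spaces, every decomposition of $-2K_X$ into effective classes is represented by a branch datum with all $b_\rho=2$.

### 2.2. The resolution as a complete intersection

Let $P_0$ be the toric $(\mathbb P^1)^m$-bundle over $X$ with cocharacter lattice $N\oplus\mathbb Z^m\ni(\nu,k)$ and ray generators $(\rho,-b_{1\rho},\dots,-b_{m\rho})$ and $(0,\pm e_i)$. Denote its fibre coordinates by $y_1,\dots,y_m$. The functions
$$\psi_i(\nu,k)=\max\{-k_i,\varphi_i(\nu)\},\qquad \mathrm{wt}=\sum_i(k_i+2\psi_i)$$
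are linear on its cones. The ray generators have weights $b_\rho$ and $1$, respectively.

Whenever two generators of weight one span a cone, subdivide the fan at their sum, which has weight two. Each step reduces the number of such cones. We end with a smooth projective toric variety $P_1$ in which every cone has at most one generator of weight one.

Let $P\to P_1$ be the double cover $w^2=y_1\cdots y_m$. It is obtained by passing to the sublattice $N'$ on which $\sum k_i$, or equivalently $\mathrm{wt}$, is even. Doubling the generator of weight one in a maximal cone gives a basis of $N'$. Hence $P$ is smooth and all its ray generators have weight two. We number them $v_{m+1},\dots,v_s$ and write $D_j$ $(j>m)$ for the corresponding divisors.

The divisor $L_i=\sum_j\psi_i(v_j)D_j$ is nef, and is generated by $y_i$ and the monomials in $\Delta_i$. The equalities $\mathrm{wt}(v_j)=2$ say that $\sum L_i=\sum D_j-\operatorname{div}(w)\sim-K_P$. Define
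$$\widehat Y=\{y_1-f_1=\dots=y_m-f_m=0\}\subset P .$$

**Proposition 2.2.** *The variety $\widehat Y$ is a projective crepant resolution of $Y$.*

*Proof.* By Bertini's theorem, $\widehat Y$ is smooth and transversal to the torus orbits. It is therefore the closure of its intersection with the torus, which is the irreducible variety $\{w^2=f_1\cdots f_m\neq0\}$. So $\widehat Y\to X$ factors through a birational morphism to $Y$. Finally $K_{\widehat Y}=0$ by adjunction. ∎

The quotient $\widehat X\subset P_1$ of $\widehat Y$ by the covering involution arises from $X$ by successively blowing up the pairwise intersections of the branch divisors. Thus $\widehat Y$ is the usual resolution of a double cover [CH].

### 2.3. The Gorenstein cone

Write $|l|=\sum l_i$. We introduce a lattice of rank $r=d+2m$ and a cone in it:
$$\bar N=\{(\nu,l,h)\in N\oplus\mathbb Z^m\oplus\mathbb Z^m:\ |l|+|h|\text{ even}\},\qquad \sigma=\{l_i\ge0,\ h_i\ge\varphi_i(\nu)\ \text{for all } i\}.$$
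Let $\bar M$ be the dual lattice. Put
$$\deg=\tfrac12(|l|+|h|)\in\bar M,\qquad \gamma=(0;1,\dots,1;1,\dots,1)\in\bar N .$$
Let $\mathcal A$ be the set of lattice points of degree one in $\sigma$.

**Lemma 2.3.** (1) *The fan of the total space $V$ of $\bigoplus\mathcal O_P(-L_i)$ is a unimodular subdivision of $\sigma$, and its set of ray generators is $\mathcal A$. In particular $\mathcal A$ generates the semigroup $\sigma\cap\bar N$, and the normalized volume $\operatorname{vol}(\mathcal A)$ equals $\dim H^*(P)$.*

(2) *The cone $\sigma^\vee$ is generated by the functionals $l_i$ and $h_i+\langle\mu,\nu\rangle$ with $\mu\in\Delta_i\cap M$. These take the value $1$ on $\gamma$. Hence $\sigma$ and $\sigma^\vee$ are dual reflexive Gorenstein cones of index $\deg\gamma=m$.*

*Proof.* The fan of $V$ lies in $N'\oplus\mathbb Z^m\ni(\nu,k,h)$ and has support $\{h_i\ge\psi_i\}$. Its generators are $a_i=(0,e_i)$ for $i\le m$ and $a_j=(v_j,\psi(v_j))$ for $j>m$. The substitution $l=h+k$ identifies the lattice with $\bar N$ and the support with $\sigma$. We have $\deg a_i=1$ and $\deg a_j=\mathrm{wt}(v_j)/2=1$. Since $V$ is smooth, (1) follows. Part (2) is read off from the inequalities defining $\sigma$. ∎

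Note that $\gamma=a_1+\dots+a_m$. If $p_i$ are the fibre coordinates of $V$, then $g=\sum p_i(y_i-f_i)$ is, up to rescaling the $p_i$, a general linear combination of the monomials in (2). On the dual side we have the torus $\mathbb T=\operatorname{Spec}\mathbb C[\bar N]$ and the potential
$$W_\lambda=\sum_{j=1}^s\lambda_j\zeta^{a_j},\qquad \zeta\in\mathbb T .$$
Both $g$ and the general $W_\lambda$ are *nondegenerate*: the part supported on any nonzero face of the cone has no critical point on the torus.

**Remark 2.4.** For $m\ge2$ the $L_i$ do not come from a nef partition, so Borisov's construction does not apply to $\widehat Y\subset P$. Indeed, a nef partition would write $\deg$ as a sum of lattice points of $\sigma^\vee$ taking the value $1$ on $\gamma$. One summand would have half-integral coefficients on all $l_i,h_i$. These are nonnegative, so its value on $\gamma$ would be at least $m$.

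## 3. Determinantal double covers from the cone $\sigma$

### 3.1. The symmetric matrix

Put $T^\vee=\operatorname{Spec}\mathbb C[N]$ and
$$A_i=\{\nu\in N:\varphi_k(\nu)\le\delta_{ik}\ \ \forall k\},\qquad A_{ij}=\{\nu\in N:\varphi_k(\nu)\le\delta_{ik}+\delta_{jk}\ \ \forall k\}.$$
These sets are finite and contain $0$. We have $A_i+A_j\subset A_{ij}$, and every $\rho$ lies in some $A_{ij}$.

Let $X^\vee$ be any projective toric compactification of $T^\vee$ whose primitive ray generators lie in $\bigcup\Delta_k$. For example, take the fan over the faces of $\operatorname{Conv}(\bigcup\Delta_k)$, a polytope with $0$ in its interior.

**Definition 3.1.** Let $F$ be a general symmetric $m\times m$ matrix with entries $F_{ij}=\sum_{\nu\in A_{ij}}c_{ij\nu}t^\nu$. We denote by $Z\to X^\vee$ the normal double cover $w^2=\det F$, and put
$$\Omega=\frac1w\,\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_d}{t_d}.$$
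We let $\alpha\in\operatorname{Br}(\mathbb C(Z))[2]$ be the Clifford invariant of the quadratic form $F$.

To relate $F$ to $W_\lambda$, write $\zeta^{(\nu,l,h)}=t^\nu\xi^l\eta^h$. The monomials of $\mathcal A$ are
$$\xi_i\xi_j,\qquad t^\nu\xi_i\eta_j\ \ (\nu\in A_j),\qquad t^\nu\eta_i\eta_j\ \ (\nu\in A_{ij}),$$
and $\zeta^{a_i}=\xi_i\eta_i$ for $i\le m$. Thus $W_\lambda$ is a quadratic form in the $2m$ variables $(\xi,\eta)$, with coefficients depending on $t$.

For general $\lambda$ we can complete the square in $\xi$. Since $A_i+A_j\subset A_{ij}$, this writes $W_\lambda$ as the orthogonal sum of a constant nondegenerate form and $\sum F_{ij}\eta_i\eta_j$, with $F$ as in Definition 3.1. Every $F$ occurs in this way. We may therefore present $Z$ as
$$Z_\lambda:\quad w^2=\operatorname{disc}_\lambda(t):=(-1)^m\det\operatorname{Hess}_{\xi,\eta}W_\lambda, \tag{3.1}$$
and $\alpha$ as the class of the Clifford algebra of $W_\lambda$. From Section 4 on, $\Omega_\lambda$ is normalized by (3.1), and $Z_\lambda^\circ$ denotes the open part $\{t\in T^\vee,\ w\ne0\}$.

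### 3.2. The Calabi–Yau property

The polynomial $\det F$ is far from general for its Newton polytope, so the singularities of $Z$ need an argument.

**Proposition 3.2.** *For general $F$, the variety $Z$ is irreducible with canonical singularities, $\Omega$ generates its canonical sheaf, and $H^i(Z,\mathcal O_Z)=0$ for $0<i<d$.*

*Proof.* Let $\mathbb E$ denote the average over the polydisc $|c_{ij\nu}|\le1$. If $p(c)$ is a polynomial in one variable, of degree $e$ and with leading coefficient $a$, and if $0<e\kappa<2$, then Hölder's inequality applied to its linear factors gives
$$\int_{|c|\le1}|p(c)|^{-\kappa}\le C|a|^{-\kappa}.\tag{3.2}$$

Fix $t\in T^\vee$. The determinant has degree one in $c_{ii0}$, and its leading coefficient is the complementary principal minor. Applying (3.2) to these variables in turn gives $\mathbb E|\det F(t)|^{-3/2}\le C$, uniformly in $t$.

Next let $\nu\in A_{ij}$ with $|t^\nu|\ge1$. We claim that $\mathbb E|\det F(t)|^{-1/2}\le C|t^\nu|^{-1/2}$. If $i=j$, use $c_{ii\nu}$ in place of $c_{ii0}$. If $i\ne j$, first integrate over the $c_{kk0}$ with $k\ne i,j$. This leaves $F_{ii}F_{jj}-F_{ij}^2$, which has degree two in $c_{ij\nu}$ with leading coefficient $-t^{2\nu}$, and (3.2) applies again.

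By the Cauchy–Schwarz inequality,
$$\mathbb E|\det F(t)|^{-1}\le C\big(\max_\rho|t^\rho|\big)^{-1/4}.$$
Since $\Sigma$ is complete, the right side is integrable for the Haar measure of $T^\vee$. Hence $|\det F|^{-1}$ is integrable for almost every $F$ in the polydisc.

For such $F$, the determinant has no multiple factor and is not a monomial, so $Z$ is irreducible. Moreover $\Omega$ is square integrable, hence regular on any resolution of $Z$. These conditions are constructible in $F$, by simultaneous resolution over the strata of the parameter space. They therefore hold for general $F$.

At the generic points of the branch divisor in $T^\vee$, the form $\Omega$ has neither a zero nor a pole. Let $\mu\in\Delta_k$ be a ray generator of $X^\vee$. Then $\operatorname{ord}_\mu F_{ij}\ge-\delta_{ik}-\delta_{jk}$, so $\operatorname{ord}_\mu\det F\ge-2$. Integrability forces this order to be negative. Whether it is $-1$ or $-2$, the function $1/w$ vanishes to order one along the divisors of $Z$ over $\mu$, and this cancels the logarithmic pole. Thus $\operatorname{div}\Omega=0$. Since $\Omega$ is regular on a resolution, $Z$ is canonical.

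Finally, $\Omega$ is anti-invariant, so the direct image of $\mathcal O_Z$ is $\mathcal O_{X^\vee}\oplus\omega_{X^\vee}$. This sheaf has no cohomology in degrees $0<i<d$. ∎

## 4. Period integrals and the GKZ system

Fix a Zariski open set $U\subset(\mathbb C^*)^{\mathcal A}$ over which $W_\lambda$ is nondegenerate, Proposition 3.2 holds, and the GKZ systems below are nonsingular. Shrinking $U$, we have a smooth projective family of resolutions $\widetilde Z_\lambda\to Z_\lambda$, equivariant for the involution and isomorphic over $Z_\lambda^\circ$. Then $h^{d,0}(\widetilde Z_\lambda)=1$.

Let $\mathcal T$ be the smallest rational subvariation of Hodge structure of $H^d(\widetilde Z_\lambda,\mathbb Q)$ containing $H^{d,0}$. We call it the *transcendental variation*.

### 4.1. The $\Gamma$-series at the LCSL

Let $\beta$ run over the integral points of the Mori cone of $P$, and set $\log(-\lambda_i)=\log\lambda_i+\pi\sqrt{-1}$. Consider the $H^*(P,\mathbb C)$-valued series
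$$\Phi(\lambda)=\frac1{\lambda_1\cdots\lambda_m}\sum_\beta\ \prod_{i\le m}\frac{\Gamma(1+L_i+L_i\cdot\beta)}{(-\lambda_i)^{L_i+L_i\cdot\beta}}\ \prod_{j>m}\frac{\lambda_j^{D_j+D_j\cdot\beta}}{\Gamma(1+D_j+D_j\cdot\beta)} .$$
It converges in the *LCSL region*, where the monomials $z^\beta=\prod_{i\le m}(-\lambda_i)^{-L_i\cdot\beta}\prod_{j>m}\lambda_j^{D_j\cdot\beta}$ with $\beta\ne0$ are small. Its degree zero part is
$$\omega_0(\lambda)=\frac1{\lambda_1\cdots\lambda_m}\sum_{\beta:\ D_j\cdot\beta\ge0\ (j>m)}\frac{\prod_{i\le m}(L_i\cdot\beta)!}{\prod_{j>m}(D_j\cdot\beta)!}\,z^\beta .$$

Choose an ample divisor $\sum_{j>m}k_jD_j$ with integers $k_j>0$. As base point of $U$ we take a general positive $\lambda$, with $\lambda_1,\dots,\lambda_m$ near $1$ and $\lambda_j$ of size $\varepsilon^{k_j}$ for $j>m$. It lies in the LCSL region.

For a cohomology class $b$, let $b^\sharp$ be obtained by multiplying its part of degree $2k$ by $(2\pi\sqrt{-1})^k$. Put
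$$\Phi_b=\int_P\Phi\cdot b^\sharp .$$
The map $b\mapsto\Phi_b$ is injective. This is seen from the term $\beta=0$, because $H^*(P)$ is generated by divisors and satisfies Poincaré duality. With $[\widehat Y]=L_1\cdots L_m$, we define
$$\mathcal S_{\mathbb Q}=\{\Phi_b:\ b\in[\widehat Y]\cdot H^*(P,\mathbb Q)\},\qquad \mathcal S=\mathcal S_{\mathbb Q}\otimes\mathbb C .$$
The class of a point shows that $(2\pi\sqrt{-1})^{d+m}\omega_0\in\mathcal S_{\mathbb Q}$.

### 4.2. A power series from a Gaussian integral

Near the base point, $\operatorname{disc}_\lambda$ is close to $1$ on the compact torus $|t|=1$. So this torus lifts to a cycle $C_0\subset Z_\lambda^\circ$ on which $w$ is close to $1$.

**Lemma 4.1.** *We have $\int_{C_0}\Omega_\lambda=(2\pi\sqrt{-1})^d\,\omega_0(\lambda)$.*

*Proof.* For $|t|=1$, the form $W_\lambda$ has positive definite real part on the real subspace $\eta=\bar\xi$. Hence
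$$\operatorname{disc}_\lambda(t)^{-1/2}=\pi^{-m}\int_{\mathbb C^m}e^{-W_\lambda(t,\xi,\bar\xi)}\,d\mathrm{vol}(\xi).$$
Expand in the small parameters $\lambda_j$ $(j>m)$ and average over $|t|=1$. The monomial $\prod_{j>m}\zeta^{n_ja_j}$ contributes only if
$$\sum_{j>m}n_ja_j=\sum_{i\le m}l_ia_i$$
for some $l$. Its coefficient is $\prod(-\lambda_j)^{n_j}/n_j!$, and its integral is $\prod l_i!\,\lambda_i^{-l_i-1}$.

Such relations correspond to the classes $\beta$ with $D_j\cdot\beta=n_j\ge0$, and then $L_i\cdot\beta=l_i$. Since $\sum n_j=\sum l_i$, the sum of the contributions is $\omega_0$. ∎

### 4.3. Monodromy

**Lemma 4.2** (cf. [RS]). *The space $\mathcal S$ is stable under analytic continuation in $U$, and is an irreducible representation of $\pi_1(U)$.*

*Proof.* Let $\mathcal M(c)$ be the GKZ $\mathcal D$-module of $\mathcal A$ with Euler operators $\sum a_j\lambda_j\partial_j-c$. It is regular holonomic. By Lemma 2.3 and [GKZ, Ad], its rank is $\dim H^*(P)$.

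Put $D_i=-L_i$ for $i\le m$. The components of
$$\Phi^0=\sum_\beta\prod_{j=1}^s\frac{\lambda_j^{D_j+D_j\cdot\beta}}{\Gamma(1+D_j+D_j\cdot\beta)}$$
solve $\mathcal M(0)$ [HLY1, St]. They are independent by the term $\beta=0$, so they form a basis of solutions. The reflection formula for $\Gamma$ gives
$$\partial_1\cdots\partial_m\Phi^0=\prod_{i=1}^m\frac{1-e^{2\pi\sqrt{-1}L_i}}{2\pi\sqrt{-1}}\cdot\Phi .$$
The prefactor is $[\widehat Y]$ times a unit. Hence $\mathcal S$ is the solution space of the image of the morphism $\mathcal M(-\gamma)\to\mathcal M(0)$ given by right multiplication by $\partial_1\cdots\partial_m$. In particular this morphism is nonzero.

Let $\iota:\mathbb T\to\mathbb C^{\mathcal A}$ be the monomial embedding. We use the following result of Schulze–Walther and Reichelt ([SW], [Re, §1]). If $\mathcal A$ is homogeneous and generates $\sigma\cap\bar N$, and $\gamma$ is an interior lattice point of $\sigma$, then $\mathcal M(0)$ and $\mathcal M(-\gamma)$ are the Fourier–Laplace transforms of the direct image $\iota_+\mathcal O_{\mathbb T}$ and the proper direct image $\iota_\dagger\mathcal O_{\mathbb T}$, respectively.

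Every nonzero morphism $\iota_\dagger\mathcal O_{\mathbb T}\to\iota_+\mathcal O_{\mathbb T}$ has the intermediate extension as its image, and this is simple. So $\mathcal S$ is the solution space of a simple regular holonomic module. ∎

The following lemma is proved in Appendix A.

**Lemma 4.3.** *The rational form $\mathcal S_{\mathbb Q}\subset\mathcal S$ is stable under $\pi_1(U)$.*

**Proposition 4.4.** *The local system $\mathcal T_{\mathbb C}$ is irreducible, and*
$$\Big\{\int_C\Omega_\lambda:\ C\in H_d(\widetilde Z_\lambda,\mathbb Q)\Big\}=\Big\{\int_{\widehat Y}\Phi\cdot b^\sharp:\ b\in H^*(P,\mathbb Q)\Big\}.\tag{4.1}$$

*Proof.* By [De, Prop. 1.13], $H^d(\widetilde Z_\lambda,\mathbb C)$ is a direct sum of complex variations of Hodge structure with irreducible monodromy. As $h^{d,0}=1$, the form $\Omega_\lambda$ lies in a single summand $\mathcal V$. The complex span $\Pi$ of its periods is a nonzero quotient of $\mathcal V^\vee$, hence isomorphic to it.

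Both $\Pi$ and $\mathcal S$ are irreducible spaces of germs of functions, and both contain $\omega_0$ by Lemma 4.1. Therefore $\Pi=\mathcal S$.

We show that $\mathcal V$ is rational. Scale $\lambda_j\mapsto x^{k_j}\lambda_j$ $(j>m)$ at the base point. For small $x\neq0$ this is a punctured disc in $U$. Its monodromy sends $\Phi_b$ to $\Phi_{b\exp(\sum k_jD_j)}$, and $[\widehat Y]\cdot(\sum k_jD_j)^d\ne0$. Let $\mathsf N$ be the logarithm of the unipotent part of this monodromy on $H^d(\widetilde Z_\lambda,\mathbb Q)$. Then $\mathsf N^d\ne0$ on $\mathcal V$.

By the limit mixed Hodge structure [Sc], $\mathsf N^d$ has rank at most $h^{d,0}=1$. So its image is a rational line contained in $\mathcal V$. The monodromy orbit of this line spans $\mathcal V$, which shows that $\mathcal V=\mathcal T_{\mathbb C}$.

The left side of (4.1) is thus a monodromy invariant rational form of $\mathcal S$. The right side is $(2\pi\sqrt{-1})^{-m}\mathcal S_{\mathbb Q}$, which is another one by Lemma 4.3. Both contain $(2\pi\sqrt{-1})^d\omega_0$. By irreducibility, each is the rational span of the orbit of this function. ∎

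### 4.4. Comparison with quantum cohomology

Let $H_{\rm amb}=H^*(P,\mathbb Q)/\operatorname{Ann}[\widehat Y]$. This is the ring of classes on $\widehat Y$ restricted from $P$, modulo the kernel of the intersection form. It is generated in degree two and satisfies Poincaré duality.

We recall its A-model variation $\mathcal H$ from [CK, MM, Ir2]. The genus zero Gromov–Witten invariants of $\widehat Y$ define a quantum product $\star_\tau$ on $H_{\rm amb}\otimes\mathbb C$, convergent for $\tau\in H^2(P,\mathbb C)$ near the large radius limit. The trivial bundle $\mathcal H$ with this fibre carries
$$\nabla=d+d\tau\star_\tau,\qquad \mathcal F^p=\bigoplus_{k\le d-p}H_{\rm amb}^{2k}\otimes\mathbb C,\qquad Q(a,b)=(2\pi\sqrt{-1})^d\int_{\widehat Y}a^*b,$$
where $a^*=(-1)^ka$ in degree $2k$. There is a $Q$-preserving fundamental solution
$$S(\tau)=e^\tau\Big(1+\sum_{\beta\ne0}e^{\tau\cdot\beta}S_\beta\Big),\qquad d\circ S=S\circ\nabla,$$
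and $S(\tau)1=J(\tau)$ is the $J$-function. Let $\widehat\Gamma=\prod_{j>m}\Gamma(1+D_j)/\prod_{i\le m}\Gamma(1+L_i)$, which restricts to the Gamma class of $\widehat Y$. A flat section is *rational* if its image under $S$ lies in $(2\pi\sqrt{-1})^{-d}\,\widehat\Gamma\cdot H_{\rm amb}^\sharp$.

Define the *mirror map* $\tau(\lambda)$ by $\widehat\Gamma\Phi=\omega_0\,(1+\tau+\text{higher degrees})$. It is a submersion in the LCSL region. Since the $L_i$ are nef with sum $-K_P$, Givental's theorem [Gi] applies and states that
$$\widehat\Gamma\,\Phi(\lambda)=\omega_0(\lambda)\,J(\tau(\lambda))\quad\text{in }H_{\rm amb}\otimes\mathbb C.\tag{4.2}$$

**Proposition 4.5.** *On the part of $U$ near the LCSL there is an isomorphism of rational variations of Hodge structure $\tau^*\mathcal H\simeq\mathcal T$ sending $1$ to $\Omega_\lambda/\omega_0$. It identifies $Q$ with a nonzero rational multiple of the cup product.*

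*Proof.* By (4.2), the rational flat functionals on $\tau^*\mathcal H$, evaluated on the section $\omega_0\cdot1$, give the right side of (4.1). The rational flat functionals on $\mathcal T$, evaluated on $\Omega_\lambda$, give the left side. Both evaluations are injective. We obtain an isomorphism of rational local systems under which $\omega_0\cdot1$ corresponds to $\Omega_\lambda$.

Since $H_{\rm amb}$ is generated in degree two, near the limit $\mathcal F^{d-k}$ is spanned by the derivatives of $1$ of order at most $k$. By Griffiths transversality, $\mathcal F^p$ maps into $F^p\mathcal T$. Poincaré duality gives $\dim\mathcal F^p+\dim\mathcal F^{d+1-p}=\operatorname{rk}\mathcal T$. The same identity holds for $F^\bullet\mathcal T$, because $\mathcal T$ is pure of weight $d$. So all these inclusions are equalities.

In the flat frame given by $S$, the cup product becomes a constant form $Q'$. It is invariant under the local monodromies $e^{2\pi\sqrt{-1}D_j}$, so multiplication by a divisor is skew for $Q'$. Hence $Q'(a,b)=Q'(1,a^*b)$, and $e^\tau$ preserves $Q'$. Passing to the large radius limit in $Q'(S\mathcal F^d,S\mathcal F^1)=0$, we find that $Q'(1,\cdot)$ vanishes below the top degree. Thus $Q'$ is a multiple of $Q$. Both are rational and nonzero. ∎

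## 5. Hodge numbers from non-archimedean integrals

### 5.1. The twisted stringy $E$-function

Choose a finitely generated ring $R\subset\mathbb C$ containing $1/2$ over which $W_\lambda$, $\widetilde Z_\lambda$ and $\Omega_\lambda$ are defined. We enlarge $R$ when necessary, so that smoothness, regularity of $\Omega$ and nondegeneracy hold in all its residue fields.

For a homomorphism $R\to\mathbb F_q$, put $\mathbb K=\mathbb F_q((\varpi))$, and give $\mathcal O=\mathbb F_q[[\varpi]]$ measure one. Following the method of [GWZ] (see also [GS]), set
$$\operatorname{vol}_q(Z,\alpha)=q^d\int_{Z^\circ(\mathbb K)}\operatorname{inv}\alpha(x)\ |\Omega|,$$
where $\operatorname{inv}:\operatorname{Br}(\mathbb K)[2]\simeq\{\pm1\}$.

The form $\Omega$ gives a regular form on each of the four quadratic twists of $\widetilde Z$ over $\mathbb K$, and these are smooth and projective. It follows that
$$|\operatorname{disc}_\lambda|^{-1/2}\ \text{ is integrable on }T^\vee(\mathbb K).\tag{5.1}$$
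In particular $\operatorname{vol}_q(Z,\alpha)$ converges absolutely.

Let $\mathbb L$ be the class of the affine line. Suppose that the numbers $\operatorname{vol}_q(Z,\alpha)$ are the point counts of a class in the Grothendieck ring of $R$-varieties, with $\mathbb L$ and all $\mathbb L^k-1$ inverted. We then define $E_{\rm st}(Z,\alpha;u,v)$ to be the Hodge–Deligne function $E$ of that class. This is well defined by Katz's theorem [Ka] that classes with equal point counts over all $R\to\mathbb F_q$ have equal $E$.

The function $E_{\rm st}(Z,\alpha)$ depends only on the birational class of $(Z,\alpha)$. For $\alpha=0$ it is Batyrev's stringy $E$-function. If $\alpha$ extends to a crepant resolution, it is the Hodge polynomial of that resolution, because $\operatorname{Br}(\mathcal O)=0$.

### 5.2. A class attached to the cone

For $\mu\in\sigma^\vee$, let $W_\mu$ be the part of $W=W_\lambda$ supported on the face $\sigma\cap\mu^\perp$. Define
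$$\mathcal E(\sigma,W)=\mathbb L^{-m}\sum_{\mu\in\sigma^\vee\cap\bar M}\mathbb L^{-\langle\mu,\gamma\rangle}\big([W_\mu=0]-[W_\mu=1]\big).$$
Here the level sets are taken in $\mathbb T$, and the series over the interior of each face is summed as a rational function of $\mathbb L$. Exchanging the two cones defines $\mathcal E(\sigma^\vee,g)$.

**Lemma 5.1.** (1) $\mathcal E(\sigma^\vee,g)=[\widehat Y]$.

(2) $E(\mathcal E(\sigma,W);u,v)=(-u)^dE(\mathcal E(\sigma^\vee,g);u^{-1},v)$.

*Proof.* (1) Group the points $a\in\sigma\cap\bar N$ by the cones of the fan of $V$. For the interior of a $k$-dimensional cone we have $\sum\mathbb L^{-\deg a}=(\mathbb L-1)^{-k}$. The function $g_a$ is the restriction of $g$ to the corresponding orbit, pulled back to the dense torus, and pulling back multiplies classes by $(\mathbb L-1)^k$.

So $\mathbb L^m\mathcal E(\sigma^\vee,g)=[g=0]-[g=1]$, with level sets taken in $V$. Since $g$ is linear on the fibres of $V\to P$, this equals $\mathbb L^m[\widehat Y]$.

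(2) This is the combinatorial duality of Batyrev and Borisov [BB2]. We derive this form of it in Appendix B. ∎

### 5.3. The Gaussian integral over $\mathbb K$

**Proposition 5.2.** *The number $\operatorname{vol}_q(Z,\alpha)$ is the point count of $\mathcal E(\sigma,W)$ over $\mathbb F_q$.*

*Proof.* Let $\Psi$ be an additive character of $\mathbb K$ which is trivial on $\varpi\mathcal O$ and nontrivial on $\mathcal O$. For $\mu\in\bar M$ put
$$\Theta_\mu=\int_{\varpi^\mu\mathbb T(\mathcal O)}\Psi(W(\zeta))\,|\zeta^\gamma\,d\log\zeta| .$$
We compute $\Theta=\sum_\mu\Theta_\mu$ in two ways.

*First computation.* Suppose that $\mu\notin\sigma^\vee$. Then $W(\varpi^\mu\zeta)=\varpi^{-k}W'(\zeta)$ with $k\ge1$, where $W'$ reduces modulo $\varpi$ to the part of $W$ on a nonzero face. This reduction has no critical point. By Hensel's lemma, on each residue class of $\mathbb T(\mathcal O)$ the function $\varpi^{-k}W'$ is equidistributed over a coset of $\varpi^{1-k}\mathcal O\supset\mathcal O$. Hence $\Theta_\mu=0$.

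If $\mu\in\sigma^\vee$, then
$$\Theta_\mu=q^{-\langle\mu,\gamma\rangle-r}\sum_{\zeta\in\mathbb T(\mathbb F_q)}\Psi(W_\mu(\zeta)).$$
As $W_\mu$ is homogeneous of degree one, the sum equals $\#\{W_\mu=0\}-\#\{W_\mu=1\}$. So $\sum\Theta_\mu$ converges absolutely, and
$$\Theta=q^{-d-m}\,\#\mathcal E(\sigma,W)(\mathbb F_q).\tag{5.2}$$

*Quadratic forms.* We recall Weil's evaluation of Gaussian integrals [We]. Let $\chi$ be the quadratic character of $\mathbb F_q$, and put $\mathfrak g=q^{-1/2}\sum_{x\in\mathbb F_q}\Psi(x^2)$, so that $\mathfrak g^2=\chi(-1)$. A nondegenerate quadratic form $\mathsf Q$ on $\mathbb K^{2m}$ is isomorphic to $\mathsf Q_0\oplus\varpi \mathsf Q_1$, with $\mathsf Q_0,\mathsf Q_1$ unimodular. For large $n$,
$$\int_{\varpi^{-n}\mathcal O^{2m}}\Psi(\mathsf Q(x))\,dx=q^{-m}|\det \mathsf Q|^{-1/2}\epsilon(\mathsf Q),\qquad\epsilon(\mathsf Q)=\chi(\det \mathsf Q_0)\,\mathfrak g^{\operatorname{rk}\mathsf Q_0}.\tag{5.3}$$
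For every $n$ the integral is bounded in absolute value by $q^{-m}|\det \mathsf Q|^{-1/2}$. To see both facts, diagonalize $\mathsf Q$ over $\mathcal O$ and rescale the variables. For a unit $a$, the integrals of $\Psi(ax^2)$ and $\Psi(\varpi ax^2)$ over any ball containing $\mathcal O$ are $q^{-1/2}\chi(a)\mathfrak g$ and $1$. On smaller balls about $0$ the integrands equal $1$.

Let $c$ run over representatives of $\mathbb K^\times/\mathbb K^{\times2}$ of valuation $0$ or $1$, and write $\operatorname{disc}$ for the signed discriminant. We claim that
$$\sum_c\epsilon(c\mathsf Q)=\begin{cases}4\operatorname{inv}\operatorname{Cl}(\mathsf Q)&\text{if }\operatorname{disc}\mathsf Q\text{ is a square},\\0&\text{otherwise.}\end{cases}\tag{5.4}$$
If the ranks of $\mathsf Q_0,\mathsf Q_1$ are odd, the terms cancel in pairs, and $\operatorname{disc}\mathsf Q$ has odd valuation. If they are even, the sum is $2\chi(\operatorname{disc}\mathsf Q_0)+2\chi(\operatorname{disc}\mathsf Q_1)$, which vanishes unless $\operatorname{disc}\mathsf Q$ is a square. When both signs are $+1$, the form $\mathsf Q$ is hyperbolic. When both are $-1$, it is Witt equivalent to the norm form of the quaternion division algebra. This proves (5.4).

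*Second computation.* Put $x=(\xi,\eta)\in(\mathbb K^\times)^{2m}$. The map $(c,t,x)\mapsto(t,\sqrt c\,x)$ covers $\mathbb T(\mathbb K)$ exactly twice. It pulls $W$ back to $cW(t,x)$. Since $|2|=1$, it pulls the measure back to $|c|^m\,dx\,|d\log t|$.

Restrict to $x\in\varpi^{-n}\mathcal O^{2m}$, and to $t$ with valuations bounded by $n'$. This region has finite measure and is a union of cosets $\varpi^\mu\mathbb T(\mathcal O)$, so the integral over it is the sum of the corresponding $\Theta_\mu$. Let $n\to\infty$ and then $n'\to\infty$. Dominated convergence applies by (5.1) and the bound following (5.3). Using (5.3) and (5.4), we obtain
$$\Theta=\frac{q^{-m}}2\int_{T^\vee(\mathbb K)}|\operatorname{disc}_\lambda(t)|^{-1/2}\sum_c\epsilon\big(cW(t,\cdot)\big)\,|d\log t|=q^{-m}\int_{Z^\circ(\mathbb K)}\operatorname{inv}\alpha\ |\Omega| .$$
Comparison with (5.2) finishes the proof. ∎

### 5.4. Nef partitions and intersection cohomology

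Suppose that all $b_\rho=1$, and put $\nabla_i=\operatorname{Conv}(\{0\}\cup\{\rho:b_{i\rho}=1\})$. Then $\{\nu:\varphi_k(\nu)\le h_k\ \forall k\}=\sum h_k\nabla_k$ for $h_k\ge0$. In particular $A_{ij}=(\nabla_i+\nabla_j)\cap N$.

As in [HLLY], assume that the dual nef partition is also realized on a smooth projective toric variety $X^\vee$. This means that the boundary of $X^\vee$ is a sum of nef divisors $E_i$ with polytopes $\nabla_i$. Then $F_{ij}$ is a general section of $E_i+E_j$, and $Z\to X^\vee$ is branched along $\{\det F=0\}\in|-2K_{X^\vee}|$.

**Proposition 5.3.** *In this situation, $E_{\rm st}(Z,\alpha)$ is the Hodge polynomial of the intersection cohomology $IH^*(Z)$.*

*Proof.* The cone $\sigma^\vee$ is the support of the fan of the vector bundle $\mathcal W=\mathcal O^{\oplus m}\oplus\bigoplus\mathcal O(-E_i)$ over $X^\vee$. The potential $W$ is a general section of the globally generated bundle $\operatorname{Sym}^2\mathcal W^\vee$. So the quadric bundle $\mathcal Q\subset\mathbb P(\mathcal W)$ is smooth, and the locus of corank $k$ has codimension $k(k+1)/2$.

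Each $\mu\in\sigma^\vee\cap\bar M$ is uniquely $\mu'+k\deg$, with $k\in\mathbb Z_{\ge0}$ and $\mu'$ on the boundary of $\sigma^\vee$. The boundary cones project onto the fan of $\mathbb P(\mathcal W)$. Summing as in Lemma 5.1(1), the terms with $k=0$ contribute $\mathbb L[\mathcal Q]-[\mathbb P(\mathcal W)]$ to $\mathbb L^m\mathcal E$. For each $k\ge1$ we have $W_\mu=0$, and the contribution is $\mathbb L^{-mk}(\mathbb L-1)[\mathbb P(\mathcal W)]$. Altogether
$$\mathcal E(\sigma,W)=[X^\vee]+\mathbb L^{1-m}\big([\mathcal Q]-[X^\vee][\mathbb P^{2m-2}]\big).\tag{5.5}$$

Apply the decomposition theorem for Hodge modules [Sa] to $\mathcal Q\to X^\vee$. A fibre of corank $k$ has the rational cohomology of $\mathbb P^{2m-2}$, with one more class in degree $2m-2+k$ when $k$ is even. The summands with full support are therefore the constant ones and $IC(\mathrm{sgn})(1-m)$, where $\mathrm{sgn}$ is the rank one local system of $Z\to X^\vee$.

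By self-duality, a summand supported in codimension $e\ge1$ would give an extra class of degree at least $2m-2+e$ in the fibre over the generic point of its support. This requires $k$ to be even and $k\ge e\ge k(k+1)/2$, which is impossible.

So the second term of (5.5) has the Hodge polynomial of $IH^*(X^\vee,\mathrm{sgn})$. The claim follows from $IH^*(Z)=H^*(X^\vee)\oplus IH^*(X^\vee,\mathrm{sgn})$ and Proposition 5.2. ∎

## 6. Configurations of $2n$ hyperplanes

### 6.1. The mirror family

Let $X=\mathbb P^{n-1}$ with $n\ge3$, and let $B_1,\dots,B_n$ be the coordinate hyperplanes. Then $Y$ is branched along $2n$ general hyperplanes. The rays of $X^\vee$ are the roots of type $A_{n-1}$. These form a unimodular system, so any regular triangulation of the boundary of their convex hull gives a smooth $X^\vee$. The mirror is
$$w^2=\det\big(A+\mathbf tB+B^{\mathsf T}\mathbf t+\mathbf tC\mathbf t\big),\qquad\mathbf t=\operatorname{diag}(t_1,\dots,t_n),\quad t_1\cdots t_n=1,\tag{6.1}$$
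where $A,B,C$ are general $n\times n$ matrices with $A$ and $C$ symmetric. Superscripts $\pm$ will denote eigenspaces of the covering involutions.

**Proposition 6.1.** (1) *We have $H_{\rm amb}=H^*(\widehat Y,\mathbb Q)^+$, and $\dim H^2_{\rm amb}=1+\binom{2n}2$.*

(2) *We have $\mathcal T\simeq IH^*(Z,\mathbb Q)^-$.*

(3) *For very general $A,B,C$, the class $\alpha$ is nonzero.*

*Proof.* (1) The variety $\widehat X$ arises from $\binom{2n}2$ blow-ups with irreducible centres. At each stage consider the intersections of the hyperplanes and exceptional divisors, including the whole space. Initially the cohomology of each such stratum is generated by the classes of these divisors.

This property persists under each blow-up. Indeed, each new stratum is an old one, or a blow-up of an old one along another, or a $\mathbb P^1$-bundle over an old one. The divisors are restrictions of toric divisors, so $H^*(P)$ maps onto $H^*(\widehat X)=H^*(\widehat Y)^+$. The intersection form is nondegenerate on this space.

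(2) The double cover of an exceptional fibre $\mathbb P^1$ has no anti-invariant cohomology, so $H^*(\widehat Y)^-=H^*(Y)^-$. This is the twisted cohomology underlying $E(n,2n)$, which lies in degree $n-1$ and has rank $\binom{2n-2}{n-1}$. The same number is the normalized volume of the root polytope, and hence equals $\dim H^*(X^\vee)$.

By Lemma 5.1 and Propositions 5.2 and 5.3, $\dim IH^*(Z)=\dim H^*(\widehat Y)$. Therefore $\dim IH^*(Z)^-=\dim H_{\rm amb}=\operatorname{rk}\mathcal T$. Since $IH^{n-1}(Z)^-$ is a summand of $H^{n-1}(\widetilde Z)$ containing $\Omega$, the claim follows.

(3) Specialize to $F=\mathbf t$. The cover splits, and $\alpha$ becomes the sum of quaternion symbols $\sum_{i<j\le n}(t_i,t_j)=\sum_{i<j<n}(t_i,t_j)$. Its residue along $t_1=0$ is $t_2\cdots t_{n-1}$, which is not a square.

The varieties $Z^\circ$ form a smooth family. A Brauer class vanishing on the geometric generic fibre of a smooth family vanishes at the generic points of every fibre. Hence $\alpha\ne0$ on the very general fibre. ∎

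### 6.2. Six lines and the lattice $U(2)^{\oplus2}\oplus A_1^{\oplus2}$

For $n=3$, the surface $X^\vee$ is the del Pezzo surface of degree six, and $\pi:Z\to X^\vee$ is a smooth K3 surface branched along a curve of genus seven. Let $\mathcal R\to Z$ be the $\mathbb P^1$-bundle of isotropic planes $\mathcal U$ of the rank four form $\langle1\rangle\oplus F$. Its Brauer class is $\alpha$.

Choose a lift $b\in H^2(Z,\mathbb Z)$ of the class of $\mathcal R$ in $H^2(Z,\mathbb Z/2)$. The *algebraic Mukai lattice* of $(Z,\alpha)$ consists of the vectors of $H^*(Z,\mathbb Z)$ orthogonal to $e^{b/2}\Omega$ under the Mukai pairing [HS].

**Proposition 6.2.** *For very general $Z$, this lattice is isomorphic to $U(2)^{\oplus2}\oplus A_1^{\oplus2}$.*

*Proof.* The variation $\mathcal T$ has rank $18$. By irreducibility, no nonzero flat section of it is identically orthogonal to $\Omega$. So a very general $Z$ has Picard number four. The fixed locus of the involution is one curve of genus seven, so the invariant lattice has rank four and discriminant $2^4$ [Ni]. Hence $\operatorname{NS}(Z)=\pi^*\operatorname{Pic}X^\vee\simeq I_{1,3}(2)$.

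We show that $b\cdot\pi^*D$ is even for every $D\in\operatorname{Pic}X^\vee$. It suffices to take a general very ample curve $D$. The parity in question is that of the degree of $T_{\mathcal R/Z}$ along a section of $\mathcal R$ over $\pi^{-1}(D)$. By adjunction in the Grassmann bundle, $T_{\mathcal R/Z}$ is $\det\mathcal U^\vee$ twisted by a line bundle from $X^\vee$.

By Tsen's theorem the form has an isotropic line subbundle $\ell$ over $D$. The quadric bundle over $D$ has smooth total space, so this section avoids the vertices of the singular fibres. The isotropic planes containing $\ell$ then give a section of $\mathcal R$ over $\pi^{-1}(D)$. They also identify $\pi^{-1}(D)$ with a member of $|\mathcal O(2)|$ in the ruled surface $\mathbb P(\ell^\perp/\ell)$. On it $\det\mathcal U=\pi^*\ell\otimes\mathcal O(-1)$, which has even degree, as required.

Since $\alpha\ne0$, the algebraic Mukai lattice is generated by $(2,b,0)$, $\operatorname{NS}(Z)$ and $(0,0,1)$. It has signature $(2,4)$ and discriminant $4\cdot2^4=2^6$, and all its pairings are even. Dividing the form by two gives an odd unimodular lattice, which must be $I_{2,4}$. Finally $I_{2,4}(2)\simeq U(2)^{\oplus2}\oplus A_1^{\oplus2}$. ∎

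## 7. Mirror symmetry for double covers

We now state the main results. Fix a branch datum on a smooth projective toric variety of dimension $d\ge2$. Let $\widehat Y$ be the crepant resolution of the general double cover, and let $(Z,\alpha)$ be as in Definition 3.1.

**Theorem 7.1.** *The variety $Z$ is a projective Calabi–Yau $d$-fold with canonical singularities, and*
$$E_{\rm st}(Z,\alpha;u,v)=(-u)^dE(\widehat Y;u^{-1},v).$$
*If the branch datum is a nef partition with smooth dual $X^\vee$, then for all $p,q$,*
$$h^{p,q}\big(IH^*(Z)\big)=h^{d-p,q}(\widehat Y).$$

*Proof.* Combine Proposition 3.2, Lemma 5.1, and Propositions 5.2 and 5.3. ∎

**Theorem 7.2.** *Near the LCSL, the mirror map identifies the transcendental variation of Hodge structure of $Z$ with the ambient A-model variation of $\widehat Y$. The rational structure from the topology of $Z$ corresponds to the $\widehat\Gamma$-structure, and the rational periods of $Z$ are exactly the functions* (4.1). *If $\tau=\sum\tau_ap_a$ in a basis $p_a$ of $H^2(P)$, and $\Omega'=\Omega_\lambda/\omega_0$, there is a constant $\kappa\ne0$ such that*
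$$\int_{\widetilde Z_\lambda}\Omega'\wedge\partial_{\tau_{a_1}}\cdots\partial_{\tau_{a_d}}\Omega'=\kappa\int_{\widehat Y}p_{a_1}\star_\tau\cdots\star_\tau p_{a_d}\qquad\text{for all }a_1,\dots,a_d .$$

*Proof.* This follows from Propositions 4.4 and 4.5. For the last formula, note that the top degree part of $\nabla_{a_1}\cdots\nabla_{a_d}1$ is $p_{a_1}\star_\tau\cdots\star_\tau p_{a_d}$. ∎

**Theorem 7.3.** *For $2n$ general hyperplanes in $\mathbb P^{n-1}$, $n\ge3$, the mirror family is* (6.1). *Theorem 7.2 identifies the whole of $IH^*(Z)^-$ with the quantum cohomology on the whole of $H^*(\widehat Y)^+$, in $1+\binom{2n}2$ parameters. Moreover:*

1. *For six lines, the very general mirror is a twisted K3 surface with $\alpha\ne0$. Its algebraic Mukai lattice is the transcendental lattice $U(2)^{\oplus2}\oplus A_1^{\oplus2}$ of the very general $\widehat Y$.*
2. *For eight planes, $Z$ has $32$ nodes. Its small resolutions are non-Kähler and have $(h^{1,1},h^{2,1})=(9,29)$. Their third cohomology is isomorphic, as a rational variation of Hodge structure, to the A-model on $H^{\rm even}(\widehat Y)$ in all $29$ Kähler parameters.*

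*Proof.* The general statement and (1) are Propositions 6.1 and 6.2. In (2) we have $H^*(\widehat Y)^+=H^{\rm even}(\widehat Y)$, and the singularities of $Z$ are nodes over the points of corank two. By [HT] there are $4(c_1c_2-c_3)$ of them, where the $c_k$ are the Chern classes of $\bigoplus\mathcal O(E_i)$.

The divisor $E_i$ is a fibre of $t_i:X^\vee\to\mathbb P^1$. So $E_i^2=0$, and $E_iE_jE_k=1$ for distinct indices. The number of nodes is $4(12-4)=32$.

The cohomology of a small resolution is $IH^*(Z)$, so Theorem 7.1 gives its Hodge numbers. Since $X^\vee$ has Picard number $9$, every class of degree two is pulled back from $X^\vee$ and vanishes on the exceptional curves. Hence there is no Kähler class. ∎

**Remark 7.4.** For a nef partition, the variety $Y^\vee$ of [HLLY] is the special member of our family in which $F$ is diagonal and $F_{ii}$ has Newton polytope $\nabla_i$. Thus resolving $Y$ is mirror to deforming $Y^\vee$ among determinantal double covers.

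Theorem 7.2 concerns the Gromov–Witten theory of $\widehat Y$ and the periods of $Z$. In the other direction, the periods of $Y$ compute the untwisted invariants of the special member $Y^\vee$ [Le, LLY]. We have not treated the A-model of the general $(Z,\alpha)$. As for Batyrev mirrors, Theorem 7.2 does not cover classes of $\widehat Y$ that are not ambient, whereas Theorem 7.1 counts all classes.

These results suggest the following categorical statement, which we leave open. It is complementary to the expectations in [LLR].

**Conjecture 7.5.** *In the situation of §5.4, equip $\widehat Y$ with an ambient Kähler class. Its split-closed derived Fukaya category is equivalent to the derived category of modules over the even Clifford algebra of $W_\lambda$ on $X^\vee$, where $\lambda$ is determined over the Novikov field by the mirror map.*

## Appendix A. Proof of Lemma 4.3

For positive $\lambda$ consider
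$$\mathcal I(\lambda)=\int_{\mathbb T(\mathbb R_{>0})}e^{-W_\lambda}\,\zeta^\gamma\,d\log\zeta .$$
We first evaluate it by the Laplace transform method of [Ir2].

The toric manifold $P$ has nef anticanonical class $c_1$. Iritani's formula for the central charge of $\mathcal O_P$ [Ir1, Thm. 4.14], written in terms of the $I$-function, reads
$$\int_{\mathbb R_{>0}^{d+m}}e^{-\sum_{j>m}u_jx^{v_j}}d\log x=(-1)^{d+m}\int_P\prod_{j>m}\frac{\pi D_j}{\sin\pi D_j}\sum_\beta(-1)^{c_1\cdot\beta}\prod_{j>m}\frac{u_j^{D_j+D_j\cdot\beta}}{\Gamma(1+D_j+D_j\cdot\beta)} .$$
It holds for positive $u_j$ such that the monomials $\prod u_j^{D_j\cdot\beta}$ with $\beta\ne0$ are small.

Use the splitting $\bar N=N'\oplus\mathbb Z^m$ of Lemma 2.3, with coordinates $x$ and $s_i=\zeta^{a_i}$. The integral over $x$ in $\mathcal I$ is the one above, with $u_j=\lambda_j\prod_is_i^{\psi_i(v_j)}$. This substitution multiplies the term of index $\beta$ by $\prod_is_i^{L_i+L_i\cdot\beta}$.

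The coefficients of the series are bounded by $C^{1+\|\beta\|}/(c_1\cdot\beta)!$, and $c_1\cdot\beta=\sum L_i\cdot\beta$. So near the LCSL the series converges for all $s_i>0$. The formula holds for $s_i\le1$ because the $L_i$ are nef, and hence for all $s_i>0$ by analyticity.

Since $\prod(L_i\cdot\beta)!\le(c_1\cdot\beta)!$, we may integrate termwise against $e^{-\sum\lambda_is_i}ds_1\cdots ds_m$. The result is
$$\mathcal I=(-1)^{d+m}\int_P\Phi\cdot e^{\pi\sqrt{-1}\,c_1}\prod_{j>m}\frac{\pi D_j}{\sin\pi D_j}=(-1)^{d+m}\,\Phi_{\operatorname{td}(P)} .$$
Continuation around $\lambda_j=0$ within the LCSL region replaces $\Phi_b$ by $\Phi_{be^{D_j}}$. Hence the rational span of the continuations of $\mathcal I$ contains
$$\mathcal B=\{\Phi_b:\ b\in H^*(P,\mathbb Q)\},$$
which has dimension $\operatorname{vol}(\mathcal A)$.

Next we bound this span from above. Let $\mathbb T'$ be the quotient of $\mathbb T$ by the one-parameter subgroup $\deg$. By homogeneity,
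$$\mathcal I=(m-1)!\int_{\mathbb T'(\mathbb R_{>0})}\frac{\zeta^\gamma}{W_\lambda^m}\,d\log\zeta' .$$
Let $\Xi$ be a smooth projective toric compactification of $\mathbb T'$ whose fan refines the normal fan of $\operatorname{Conv}\mathcal A$. For $\lambda\in U$, the divisor $G=\{W_\lambda=0\}$ is smooth and transversal to the boundary $\partial\Xi$. As $\gamma$ is interior to $\sigma$, the integrand is holomorphic on $\Xi\setminus G$.

For positive $\lambda$, the closure of $\mathbb T'(\mathbb R_{>0})$ misses $G$. Thus $\mathcal I$ is a period of the local system
$$H_{r-1}(\Xi\setminus G,\ \partial\Xi\setminus G;\mathbb Q)\simeq H^{r-1}(\mathbb T',\ G\cap\mathbb T';\mathbb Q).$$
By the Lefschetz theorem and the Euler characteristic formula for nondegenerate hypersurfaces in a torus [DK], its rank is $\operatorname{vol}(\mathcal A)$.

So the continuations of $\mathcal I$ span a rational vector space of dimension at most $\operatorname{vol}(\mathcal A)$. This space must be $\mathcal B$, which is therefore stable under $\pi_1(U)$. By Lemma 4.2, so is $\mathcal S_{\mathbb Q}=\mathcal B\cap\mathcal S$. ∎

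## Appendix B. Proof of Lemma 5.1(2)

For a face $\theta$ of either cone, let $\theta^*$ be the dual face. Let $G$ denote the polynomial of an Eulerian poset, in the convention of [BB2, BM]. Using the degree function of the cone in question, put
$$S(\theta,x)=(1-x)^{\dim\theta}\sum_{a\in\theta}x^{\deg a},\qquad\widetilde S(\theta,x)=\sum_{\theta'\le\theta}(-1)^{\dim\theta-\dim\theta'}S(\theta',x)\,G([\theta',\theta],x),$$
where $a$ runs over lattice points.

For $\theta\le\sigma$, regard the part $W_\theta$ of $W$ as a function on the torus of dimension $\dim\theta$, and put $e(\theta)=E(W_\theta=0)-E(W_\theta=1)$. Then $e(0)=1$. For $\theta\neq0$ we have $e(\theta)=uv\,E(G_\theta)-(uv-1)^{\dim\theta-1}$, where $G_\theta$ is the nondegenerate hypersurface in the projectivized torus. The formula for $E(G_\theta)$ in [BB2, §3] and [BM, §5] states that
$$e(\theta)=(-1)^{\dim\theta}\sum_{\theta'\le\theta}u^{\dim\theta'}\,\widetilde S(\theta',v/u)\,G([\theta^*,\theta'^*],uv).$$

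By Ehrhart reciprocity, the sum of $\mathbb L^{-\langle\mu,\gamma\rangle}$ over the interior lattice points of $\theta^*$ is $S(\theta^*,\mathbb L)(\mathbb L-1)^{-\dim\theta^*}$. Passing from the small torus to $\mathbb T$ cancels the last factor. Therefore
$$(uv)^mE(\mathcal E(\sigma,W))=\sum_{\theta\le\sigma}S(\theta^*,uv)\,e(\theta)=\sum_{\theta\le\sigma}(-u)^{\dim\theta}\,\widetilde S(\theta,v/u)\,\widetilde S(\theta^*,uv).$$
The second equality follows by exchanging the two sums and using the definition of $\widetilde S$.

The same formula holds for $(\sigma^\vee,g)$. Substituting $u^{-1}$ for $u$ in it, and using $\dim\theta+\dim\theta^*=d+2m$, gives the assertion. ∎
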